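\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{The expanding direction of renormalization for every critical order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the renormalization operator along the family
$q_t(x)=-2t|x|^{\alpha}+2t-1$ for an arbitrary real $\alpha>1$. At every
infinitely renormalizable parameter we exhibit a cone of directions that is
expanded at least as fast as the periods grow. For bounded combinatorics, the
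closure of the renormalizations of the family has a dominated splitting with a
one-dimensional expanding direction. Consequently all transversal unfoldings
of such a map have the same renormalized limits. We do not prove contraction
in the complementary directions.
\end{abstract}

\maketitle

\section{Introduction}

Feigenbaum, Coullet and Tresser explained the universal features of
bifurcations of unimodal maps by a conjecture with two parts. Renormalization
should contract the maps of a given combinatorial type, which accounts for
universality in phase space. It should also have one dominant expanding
direction, which accounts for universality in parameter space. Both parts are
expected to hold for every critical order $\alpha>1$.

For even $\alpha$ this picture comes from holomorphic dynamics; see
Sullivan~\cite{Su}, McMullen~\cite{McM}, Lyubich~\cite{Ly} and
Avila--Lyubich~\cite{AL}. For other orders, Epstein~\cite{Ep} and
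Martens~\cite{Ma} constructed fixed points. Hyperbolicity was obtained by
perturbation: for period doubling and $\alpha$ near $1$ by Collet, Eckmann and
Lanford~\cite{CEL}, for a periodic type and $\alpha$ near $2\mathbb N$ by Cruz
and Smania~\cite{CS}, and for bounded types and $\alpha$ near $2\mathbb N$ by
Gorbovickis and Yampolsky~\cite{GY}. In the last two results the allowed
orders depend on the combinatorics.

Two non-perturbative works are closest to ours. Eckmann and Epstein~\cite{EE}
located the unstable eigenvalue of period doubling by means of an invariant
cone. Recently Smania~\cite{Sm} proved monotonicity of entropy and density of
hyperbolicity for $|x|^\alpha+c$ for all $\alpha>1$. The core of his proof is a
convexity theorem for certain branches of the iterates. We use that theorem to
obtain an invariant cone for all combinatorics, and with it the expanding part
of the conjecture along the family $q_t$.

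\begin{thmA}
Let $\alpha>1$ and let $q_t$ be infinitely renormalizable, with arbitrary
combinatorics. There is an open cone of directions, containing the direction
of the family, that the $n$-th renormalization expands at least in proportion
to the $n$-th period.
\end{thmA}

\begin{thmB}
For every $\alpha>1$ and every bound on the combinatorics, renormalization has
a dominated splitting over the closure of the renormalizations of the
infinitely renormalizable maps $q_t$. The dominant direction is
one-dimensional and uniformly expanded.
\end{thmB}

The expansion is universal in the following sense.

\begin{thmC}
Take two families that cross the dominated hyperplane transversally at one of
the maps in Theorem B. After a linear change of parameter, their
renormalizations are asymptotic to each other along arcs of definite size.
\end{thmC}

These results fall short of the full conjecture in two ways. We do not prove
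that the dominated hyperplane is contracted, so we do not obtain uniqueness of
the fixed points. Also, the base maps are the renormalizations of the family
$q_t$ and their limits, although the perturbations are arbitrary analytic
ones. The conjecture predicts that these limits include the whole horseshoe,
but we do not prove this.

Section~2 contains the definitions, and Section~3 the precise statements. In
Section~4 we collect the a priori bounds and the convexity theorem. Section~5
proves that sums taken up to the first descent of an orbit are positive. These
sums, and the way of differentiating them, are due to Smania, who treats the
constant vector field for the power family \cite[Theorem 5.1 and Proposition
5.4]{Sm}. We need all decreasing vector fields, and also limits of
renormalizations. In Section~6 we deduce the invariance of the cone. The main
results are proved in Section~7.

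\section{Preliminaries}

\subsection{Some notations}
Fix $\alpha>1$. Let $D_r$ be the complex $r$-neighborhood of $[0,1]$. Let
$X_r$ be the real Banach space of functions that are holomorphic on $D_r$,
continuous on its closure and real on the real line, with the sup norm. Put
$\A_r=\{\phi\in X_r:\phi(1)=-1\}$. The letter $C$ denotes positive constants
that may change from line to line.

\subsection{Renormalization of unimodal maps}
A unimodal map is a map $f(x)=\phi(|x|^\alpha)$ of $[-1,1]$, where $\phi$ is
real analytic on $[0,1]$, $\phi'<0$, $\phi(1)=-1$ and $\phi(0)\le1$. We
identify $f$ with $\phi$. Thus $q_t$ corresponds to $\phi(y)=2t-1-2ty$.

The map $f$ is renormalizable with period $P\ge2$ if there is $\lambda\ne0$
such that $f^P(-\lambda)=-\lambda$, the interval $I=[-|\lambda|,|\lambda|]$
satisfies $f^P(I)\subset I$, and $I,f(I),\dots,f^{P-1}(I)$ have disjoint
interiors. For the least such $P$ we set
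$\R f(x)=\lambda^{-1}f^P(\lambda x)$. The order of these intervals is the
\emph{type} of $f$. If $f$ is infinitely renormalizable, we write $P_n$ and
$\lambda_n$ for the period and the scaling factor of $\R^nf$ with respect to
$f$, and we put $\tau_n=|\lambda_n|^\alpha$. Note that $P_n\ge2^n$.

It is convenient to work in the coordinate $y=|x|^\alpha$, in which $f$ becomes
\[
G=|\phi|^\alpha:[0,1]\to[0,1].
\]
Let $f$ be infinitely renormalizable. Then $G(0)<1=G(1)$, and $G$ decreases to
the value $0$ and then increases. The map $\R^nf$ corresponds to
\begin{equation}\label{phin}
\phi_n(y)=\lambda_n^{-1}\phi\bigl(G^{P_n-1}(\tau_ny)\bigr).
\end{equation}
Moreover $G^{P_n}(\tau_n)=\tau_n$, $G^{P_n}([0,\tau_n])\subset[0,\tau_n]$, and
\begin{equation}\label{above}
G^j(y)>\tau_n\qquad\text{for }0<y<\tau_n,\quad 0<j<P_n .
\end{equation}

\subsection{The derivative of renormalization}
We represent a variation $\dot\phi$ by the vector field $V=\dot\phi/\phi'$, so
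that $\dot G=G'V$. Tangent vectors are the fields with $V(1)=0$. For an
arbitrary field $V$ define
\begin{equation}\label{defL}
\LL_{f,n}V=\sum_{j=0}^{P_n-1}\frac{V\circ\sigma_j}{\sigma_j'},
\qquad \sigma_j(y)=G^j(\tau_ny).
\end{equation}
By the chain rule, this is the variation of \eqref{phin} when $\lambda_n$ is
frozen. A variation of $\lambda_n$ adds a multiple of the scaling field of
$\R^nf$. Here the scaling field of $f$ is
\[
Z_f(y)=y-\frac{\phi(y)}{\alpha\phi'(y)}=y-\frac{G(y)}{G'(y)} .
\]
If the fixed point $1$ is repelling, then $Z_f(1)>0$ and we can define
$\pi_fV=V-\frac{V(1)}{Z_f(1)}Z_f$. For the maps considered below, all of whose
cycles repel, we therefore have
\begin{equation}\label{DR}
D\R^n(f)V=\pi_{\R^nf}\,\LL_{f,n}V,\qquad \LL_{f,n}Z_f=Z_{\R^nf}.
\end{equation}
The second identity holds because the sum \eqref{defL} telescopes. We also
have $\LL_{f,n+k}=\LL_{\R^nf,k}\,\LL_{f,n}$.

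\section{Precise statements of the main results}

\begin{theorem}[Expansion]\label{expansion}
Let $\alpha>1$ and let $q_t$ be infinitely renormalizable. Let $V$ be a tangent
vector with $V'\le-b<0$ on $[0,1]$. Then for all $n\ge1$
\[
\bigl(D\R^n(q_t)V\bigr)'(0)\le-b\,P_n .
\]
\end{theorem}

The direction $-\partial_tq_t$ is the field $(1-y)/t$, so the theorem applies
to it with $b=1$. Neither the cone nor the estimate depends on $\alpha$ or on
the combinatorics.

Now fix a finite set $\Sigma$ of types. Let $K$ be the closure of the set of
maps $\R^nq_t$, $n\ge0$, where $q_t$ is infinitely renormalizable with all its
types in $\Sigma$. By Proposition~\ref{bounds} below, for every small $r$ the
set $K$ is compact in $\A_r$, and some iterate $T=\R^N$, $N\ge2$, is an analytic
map from a neighborhood of $K$ to $\A_r$.

\begin{theorem}[Domination]\label{domination}
There are $C>0$, $\gamma\in(0,1)$, nonzero bounded linear functionals $J_g$ on
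the tangent spaces at $g\in K$, and numbers $\Delta_n(g)>0$, all continuous in
$g$, with the following properties.
\begin{enumerate}
\item $J_{T^ng}\circ DT^n(g)=\Delta_n(g)J_g$ and
$\Delta_n(g)\ge C^{-1}P_{nN}(g)$.
\item There are tangent vectors $u_n(g)$ at $T^ng$, with
$J_{T^ng}(u_n(g))=1$ and $\|u_n(g)\|\le C$, such that for every tangent vector
$V$ at $g$
\begin{equation}\label{dom}
\bigl\|DT^n(g)V-\Delta_n(g)J_g(V)\,u_n(g)\bigr\|
\le C\gamma^n\Delta_n(g)\|V\| .
\end{equation}
\item Over the space of two-sided $T$-orbits in $K$ there is a continuous
invariant line field complementary to $\ker J$.
\item $J_g(V)>0$ if $V\neq0$ and $V'\le0$. In particular the family $q_t$ is
transversal to $\ker J$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{periodic}
If $g\in K$ and $T^kg=g$, then $\delta=\Delta_k(g)$ is an algebraically simple
eigenvalue of $DT^k(g)$, and $\delta\ge P_{kN}(g)$. The rest of the spectrum
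lies in $\{|z|\le\gamma^k\delta\}$.
\end{corollary}

\begin{theorem}[Universality of unfoldings]\label{unfold}
Let $g\in K$ and write $\Delta_n=\Delta_n(g)$. Let $f_s$ and $\tilde f_s$ be
$C^1$ curves in $\A_r$ through $g$ at $s=0$, and suppose that $J_g$ takes the
same value $\kappa$ on their velocities. There is $\varepsilon>0$ such that for
large $n$ the maps $T^nf_{s/\Delta_n}$ and $T^n\tilde f_{s/\Delta_n}$ are
defined for $|s|\le\varepsilon$, and
\[
\sup_{|s|\le\varepsilon}
\bigl\|T^nf_{s/\Delta_n}-T^n\tilde f_{s/\Delta_n}\bigr\|\longrightarrow0 .
\]
If $\kappa\ne0$, then $C^{-1}|s|\le\|T^nf_{s/\Delta_n}-T^ng\|\le C|s|$ for
$|s|\le\varepsilon$ and large $n$.
\end{theorem}

In particular, for $g=q_t$, every transversal unfolding is asymptotic to the
power family itself.

\section{A priori bounds and convexity}

We first recall the real and complex bounds, which hold for every order. See
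\cite[Chapter VI]{MS}, \cite[Sections 3 and 4]{CS} and \cite[Section 2.2]{GY}.

\begin{proposition}\label{bounds}
For every sufficiently small $r>0$ there is $N\ge2$ such that the following
hold.
\begin{enumerate}
\item $K$ is compact in $\A_r$ and $\R(K)\subset K$. For $g\in K$ the map
$\phi$ is univalent on $D_{2r}$, with uniform bounds. The map $g$ is
infinitely renormalizable with types in $\Sigma$, and all its cycles are
repelling.
\item For $g\in K$ and $n=N$, the maps $\sigma_j$ of \eqref{defL} extend to
univalent maps $D_{2r}\to D_{r/2}$, which depend continuously on $g$.
\item $T=\R^N$ extends to an analytic map from a neighborhood of $K$ to $\A_r$.
\end{enumerate}
\end{proposition}

Let us recall why these bounds take this form for our family. The maps
$\phi_n^{-1}$ and $\sigma_j\circ\phi_n^{-1}$ are compositions of affine maps
and branches of $z^{1/\alpha}$. So they are univalent on the plane slit along
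the real complement of an interval. By the real bounds, this interval contains
a definite neighborhood of $\phi_n([0,1])$, and the lengths
$|\sigma_j([0,1])|$ tend to zero uniformly with the depth. Koebe's theorem then
gives the complex extensions, and (3) follows from \eqref{phin}. The interior
cycles of a map in $K$ repel by Singer's theorem \cite[Section II.6]{MS}. For a
limit of deep renormalizations, the boundary fixed point comes from an interior
cycle of a limit of the preceding renormalizations, so it repels too.

The next result is the only deep input that is special to the power family.

\begin{theorem}[Smania {\cite[Theorem 5.2, as stated in Section 1.5]{Sm}}]
\label{smania}
Let $1<a<2^{1/(\alpha-1)}$, and consider $F(z)=|z-a|^\alpha$ on $[0,a^\alpha]$.
Assume that every periodic orbit of $F$ with positive minimum is repelling. Let
$m\ge1$, and let $h$ be the local inverse of $F^m$ taking $y>0$ to
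$x\in[0,y]$. If $F^i(x)>y$ for $0<i<m$, then $h''(y)/h'(y)<0$.
\end{theorem}

Since $-h''/h'=(F^m)''/((F^m)')^2$ at corresponding points, the conclusion says
that $(F^m)''(x)>0$.

\begin{definition}
An infinitely renormalizable map $f$ is \emph{admissible} if all its cycles are
repelling, $\phi$ has non-positive Schwarzian derivative, and
\begin{equation}\label{convex}
(G^m)''(y)\ge0\quad\text{whenever } y<G^m(y)
\text{ and }G^m(y)<G^j(y)\text{ for }0<j<m .
\end{equation}
\end{definition}

If all cycles repel, then $G$ has exactly one fixed point $p$ in $(0,1)$. It
lies on the decreasing branch, with $G(y)>y$ on $[0,p)$ and $G(y)<y$ on
$(p,1)$. Indeed, the largest interior fixed point on the increasing branch
would have derivative in $[0,1]$.

\begin{lemma}\label{adm}
Every infinitely renormalizable $q_t$, all its renormalizations, and all maps
in $K$ are admissible. For an admissible map, $G''>0$ on $(0,p)$.
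\end{lemma}

\begin{proof}
For $q_t$, the map $G$ on $[0,G(0)]$ is linearly conjugate to a map $F$ as in
Theorem~\ref{smania}. Its cycles repel by Singer's theorem. An orbit segment as
in \eqref{convex} starts at a point with $G(y)>y$, so it lies in $[0,G(0)]$.
Thus $q_t$ is admissible.

By \eqref{above}, a segment as in \eqref{convex} for a renormalization is a
rescaled segment of the same kind for $G$. So admissibility passes to
renormalizations. The hypotheses in \eqref{convex} are strict inequalities, and
$G^m$ is analytic near such a point $y$. Hence \eqref{convex} passes to limits
in $K$, as does the sign of the Schwarzian derivative.

Finally, \eqref{convex} with $m=1$ gives $G''\ge0$ on $[0,p)$. At an interior
zero of $G''$ we would also have $G'''=0$. This is impossible, because
$G=|\phi|^\alpha$ has strictly negative Schwarzian derivative.
\end{proof}

\section{Sums up to the first descent}

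In this section $f$ is admissible, and $V\in C^1([0,1])$ satisfies
\begin{equation}\label{hypV}
V'\le0\text{ on }[0,1],\qquad V>0\text{ on }[0,1).
\end{equation}
For a point $y$ we write $y_j=G^j(y)$, and we put
\[
S_n(y)=\sum_{j=0}^{n-1}\frac{V(y_j)}{DG^j(y)} .
\]

\subsection{Windows}
For $y\in(0,1]$ let $n(y)$ be the least $n\ge1$ with $y_n<y$. Let $E$ be the set
of points for which there is no such $n$. It is closed in $(0,1]$. For
$y\notin E$ define the \emph{descent sum}
\[
S(y)=S_{n(y)}(y).
\]
If $y\notin E$, then $y_j>y$ for $0<j<n(y)$, since equality would make $y$ the
minimum of a cycle. So $n(y)$ is locally constant off $E$.

We call the components $(a,b)$ of $(0,1]\setminus E$ \emph{windows}. On a window
$n(y)$ has a constant value $n$, and $G^n$ fixes $a$ and $b$. In particular
$a>0$, because the critical point is not periodic. The function $S=S_n$ is $C^1$
on $[a,b]$. The last window is $(p,1)$, and on it $S=V>0$.

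\begin{lemma}\label{identity}
Suppose that $y>0$ and $y_j>\max(y_0,y_n)$ for $0<j<n$. For $0<m<n$, let $i(m)$
be the largest $i<m$ with $y_i<y_m$, and set
\[
N_m=\frac{(G^k)''}{((G^k)')^2}\bigl(y_{i(m)}\bigr),\qquad k=m-i(m).
\]
Then $N_m\ge0$, $y_m\notin E$, and
\begin{equation}\label{der}
S_n'(y)=\sum_{j=0}^{n-1}V'(y_j)-\sum_{m=1}^{n-1}N_m\,S(y_m).
\end{equation}
\end{lemma}

\begin{proof}
The points $y_1,\dots,y_{n-1}$ are distinct, since otherwise $y_n$ would be one
of them. So $N_m\ge0$ by \eqref{convex}. Also $m+n(y_m)\le n$, because
$y_n<y_m$. Write $\nu=G''/(G')^2$. The chain rule gives
\begin{equation}\label{chain}
\frac{(G^j)''}{((G^j)')^2}(y)=\sum_{i=0}^{j-1}\frac{\nu(y_i)}{DG^{j-i-1}(y_{i+1})},
\end{equation}
and hence
\[
S_n'(y)=\sum_{j<n}V'(y_j)
-\sum_{0\le i<j<n}\frac{\nu(y_i)\,V(y_j)}{DG^{j-i-1}(y_{i+1})}.
\]
Following \cite{Sm}, we group the pairs $(i,j)$ according to the index $m$ of the
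smallest point among $y_{i+1},\dots,y_j$. The pairs with a given $m$ are those
with $i(m)\le i<m$ and $m\le j<m+n(y_m)$. Their contribution is
\[
\Bigl(\sum_{i}\frac{\nu(y_i)}{DG^{m-i-1}(y_{i+1})}\Bigr)
\Bigl(\sum_{j}\frac{V(y_j)}{DG^{j-m}(y_m)}\Bigr)=N_m\,S(y_m),
\]
where the first factor is evaluated by \eqref{chain}.
\end{proof}

\subsection{The set between the windows}
For $\rho>0$ let
\[
Y_\rho^k=\{y\in[0,1]:y_j\ge\rho\text{ for }0\le j\le k\},
\qquad Y_\rho=\bigcap_kY_\rho^k .
\]
All cycles repel, so Ma\~n\'e's theorem and its standard consequences apply
\cite[Sections III.2 and III.5]{MS}. There are $C$ and $\theta<1$, depending on
$\rho$, such that
\begin{equation}\label{mane}
|DG^k|\ge C^{-1}\theta^{-k}\text{ on }Y_\rho^k,\qquad |Y_\rho^k|\le C\theta^k,
\end{equation}
and $G^k$ has uniformly bounded distortion on the components of $Y_\rho^k$.
Therefore
\[
A(y)=\sum_{j\ge0}\frac{V(y_j)}{DG^j(y)}
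\]
defines a continuous function on $Y_\rho$, which contains $E\cap[\rho,1]$. At an
endpoint $c$ of a window with descent time $n$ we have
\begin{equation}\label{ends}
S_n(c)=A(c)\Bigl(1-\frac1{DG^n(c)}\Bigr),
\end{equation}
and the last factor is positive.

\begin{lemma}\label{cantor}
Fix $\rho>0$. Let $\mathcal I_k$ be the set of components of $Y_{\rho/2}^k$ that
meet $Y_\rho$. Then
\[
\sum_{I\in\mathcal I_k}\operatorname{osc}(A,I\cap Y_\rho)\longrightarrow0
\quad\text{as }k\to\infty .
\]
Moreover, the positive numbers
\[
\eta(a,b)=\log\frac{1+|DG^n(a)|^{-1}}{1-|DG^n(b)|^{-1}},
\]
taken over the windows $(a,b)\subset[\rho,1]$, where $n$ is the descent time of
the window, have a finite sum.
\end{lemma}

\begin{proof}
Let $I\in\mathcal I_k$. Some iterate $G^j$, $j\le k$, sends an endpoint of $I$ to
$\rho/2$, so $|G^j(I)|\ge\rho/2$. By \eqref{mane}, $|G^k(I)|\ge C^{-1}$. Bounded
distortion now gives
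\begin{equation}\label{sum}
\sum_{I\in\mathcal I_k}\sup_I|DG^k|^{-1}\le C|Y_{\rho/2}^k|\le C\theta^k .
\end{equation}
On $I\cap Y_\rho$ we have $A=S_k+(A\circ G^k)/DG^k$. By \eqref{chain} and
\eqref{mane}, $|S_k'|\le Ck$ on $I$. So the sum of the oscillations is at most
$Ck\theta^k$.

The endpoints of a window in $[\rho,1]$ with descent time $n$ are fixed points of
$G^n$ in $Y_\rho$. Each point is an endpoint of at most two windows. For each $n$
there are finitely many such points, and for large $n$ each $I\in\mathcal I_n$
contains at most one. So \eqref{sum} implies that the sum of the $\eta(a,b)$
converges.
\end{proof}

\begin{proposition}[Positivity]\label{positive}
We have $S>0$ on $(0,1)\setminus E$ and $A>0$ on $E\cap(0,p]$.
\end{proposition}

\begin{proof}
We know that $S>0$ on $(p,1)$, and $A(p)>0$ by \eqref{ends}. Suppose that the set
$B$ of points where the proposition fails is not empty. Let
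$\rho=\sup B\in(0,p]$.

\emph{Step 1: windows to the right of $\rho$.} Let $(a,b)$ be a window with
$\rho<b\le p$ and descent time $n$. Then $A(b)>0$, so $S_n(b)>0$. If
$y\in(a,b)$ and $y\ge\rho$, then Lemma~\ref{identity} applies, and all the points
$y_m$ in \eqref{der} lie in $(\rho,1)\setminus E$. Hence $S_n'(y)\le0$, and
\[
S_n\ge S_n(b)>0\quad\text{on }[\max(a,\rho),b].
\]
If $a<\rho$, this contradicts the definition of $\rho$. So $\rho$ lies in no
window, that is, $\rho\in E$. By \eqref{ends}, every window
$(a,b)\subset[\rho,p]$ satisfies
\begin{equation}\label{across}
A(a)\ge e^{-\eta(a,b)}A(b).
\end{equation}

\emph{Step 2: $A(\rho)>0$.} We may assume that $\rho<p$. Let
$c\in E\cap(\rho,p]$. On the compact set $E\cap[c,p]$ the function $A$ is
continuous and positive. The intervals of $\mathcal I_k$ divide this set into
finitely many ordered groups, and consecutive groups are separated by windows.
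We apply \eqref{across} to those windows. By Lemma~\ref{cantor}, the oscillations
of $\log A$ on the groups have a sum that tends to zero. Letting $k\to\infty$, we
obtain
\[
\log A(c)\ge\log A(p)-\sum_{(a,b)\subset[\rho,p]}\eta(a,b).
\]
The right side is finite and does not depend on $c$. If $E$ accumulates at $\rho$
from the right, then $A(\rho)>0$ by continuity. Otherwise $\rho$ is the left
endpoint of a window, and $A(\rho)>0$ by \eqref{across}.

\emph{Step 3: points to the left of $\rho$.} By continuity, $A>0$ at the points
of $E$ near $\rho$. If $\rho$ is the right endpoint of a window, then $S>0$ just
to the left of $\rho$, by \eqref{ends}. Otherwise $n(y)\to\infty$ as
$y\uparrow\rho$ through windows, because the fixed points of each $G^n$ are
isolated. In that case $S(y)\to A(\rho)>0$, by \eqref{mane} and dominated
convergence.

So $B$ misses a neighborhood of $\rho$, which contradicts $\rho=\sup B$.
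\end{proof}

\section{The invariant cone}

\begin{proposition}\label{cone}
Let $f$ be admissible and let $V$ satisfy \eqref{hypV}. For $n\ge1$, the field
$W=\LL_{f,n}V$ satisfies
\[
W(1)>0,\qquad W'(y)\le\sum_{j=0}^{P_n-1}V'(\sigma_j(y))\quad(0\le y\le1).
\]
If $n\ge2$, then $W'<0$ on $[0,1]$.
\end{proposition}

\begin{proof}
Write $P=P_n$ and $\tau=\tau_n$, so that $W(y)=\tau^{-1}S_P(\tau y)$. The point
$\tau$ is fixed by $G^P$ and is the minimum of its orbit. So
$\tau\in E\cap(0,p]$, and Proposition~\ref{positive} gives
\[
\tau W(1)=A(\tau)\bigl(1-1/DG^P(\tau)\bigr)>0 .
\]
By \eqref{above}, Lemma~\ref{identity} applies to $S_P$ at every point of
$(0,\tau)$. All the terms $N_mS(y_m)$ are non-negative by
Proposition~\ref{positive}. This gives the bound on $W'$ in $(0,1)$, and at the
endpoints by continuity.

Let $n\ge2$, and consider the term $m=P_1+1<P$ in \eqref{der}. For $y\in[0,\tau]$
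the point $w=G^{P_1}(y)$ ranges over a compact subset of
$(0,\tau_1)\subset(0,p)$. We have $i(m)=P_1$, so this term equals
\[
\frac{G''(w)}{G'(w)^2}\,S(G(w)).
\]
The first factor is positive by Lemma~\ref{adm}. Since
$G^{P_1}(w)\le\tau_1<G(w)<1$, the point $G(w)$ lies in $(0,1)\setminus E$, where
$S$ is continuous and positive. So the term has a positive lower bound, and
$W'<0$ on the closed interval.
\end{proof}

In the space $X=X_r$ consider the closed convex cone
\[
X_+=\{V\in X: V(1)\ge0\text{ and }V'\le0\text{ on }[0,1]\}.
\]
It contains no line. Its interior consists of the fields with $V(1)>0$ and
$V'<0$ on $[0,1]$. For $g\in K$ write $\LL_g=\LL_{g,N}$.

\begin{corollary}\label{strong}
The operators $\LL_g:X\to X$ are compact and depend continuously on $g\in K$ in
the operator norm. They map $X_+\setminus\{0\}$ into the interior of $X_+$.
\end{corollary}

\begin{proof}
Compactness and continuity follow from \eqref{defL} and
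Proposition~\ref{bounds}(2). A nonzero element of $X_+$ is analytic, so it
satisfies \eqref{hypV}. Now apply Lemma~\ref{adm} and Proposition~\ref{cone},
recalling that $N\ge2$.
\end{proof}

We shall use the following extension of the Krein--Rutman theorem.

\begin{theorem}[Pol\'a\v cik and Tere\v s\v c\'ak \cite{PT}]\label{PT}
Let $X$ be a Banach space ordered by a closed cone $X_+$ with non-empty interior.
Let $\Phi$ be a homeomorphism of a compact metric space $\Omega$. Let
$L_\omega$, $\omega\in\Omega$, be a norm-continuous family of compact operators
that map $X_+\setminus\{0\}$ into the interior of $X_+$. Write
$L_\omega^n=L_{\Phi^{n-1}\omega}\cdots L_\omega$.

Then there are continuous families of unit vectors $e_\omega$ in the interior of
$X_+$ and of unit functionals $l_\omega$, positive on $X_+\setminus\{0\}$, with
the following properties. The vector $L_\omega e_\omega$ is a multiple of
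$e_{\Phi\omega}$, the functional $l_{\Phi\omega}\circ L_\omega$ is a multiple of
$l_\omega$, and for some $C>0$ and $\gamma\in(0,1)$
\[
\|L_\omega^nV\|\le C\gamma^n\|L^n_\omega e_\omega\|\,\|V\|
\qquad(V\in\ker l_\omega,\ n\ge0).
\]
\end{theorem}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{expansion}]
The map $f=q_t$ is admissible and $V$ satisfies \eqref{hypV}. By
Proposition~\ref{cone}, $W=\LL_{f,n}V$ has $W(1)>0$ and $W'\le-bP_n$. Put
$g=\R^nf$. By \eqref{DR},
\[
D\R^n(f)V=W-sZ_g,\qquad s=W(1)/Z_g(1)>0 .
\]
If $G_g$ is the map associated with $g$, then $Z_g'=G_gG_g''/(G_g')^2$. Since $g$
is admissible, $Z_g'(0)\ge0$. Hence the derivative of $W-sZ_g$ at $0$ is at most
$-bP_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{domination}]
Apply Theorem~\ref{PT} to the shift $\Phi$ on $\Omega=K^{\mathbb Z}$, with
$L_\omega=\LL_{\omega_0}$. Corollary~\ref{strong} verifies its hypotheses.

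By compactness, $l_\omega(e_\omega)\ge C^{-1}$. Therefore
$\|L_\omega^ne_\omega\|$ is comparable to $\|L_\omega^n\|$, and
\[
\ker l_\omega=\{V:\|L_\omega^nV\|/\|L_\omega^n\|\to0\}.
\]
So $l_\omega$ depends only on the coordinates $\omega_j$ with $j\ge0$.

For $g\in K$ let $\omega(g)$ be the sequence with $\omega_j=T^jg$ for $j\ge0$ and
$\omega_j=g$ for $j<0$. Put $l_g=l_{\omega(g)}$, and note that
$L^n_{\omega(g)}=\LL_{g,nN}$. Then
\[
l_{T^ng}\circ\LL_{g,nN}=\Delta_n(g)\,l_g
\]
for a positive continuous function $\Delta_n$. Evaluating at $e_{\omega(g)}$
shows that $\Delta_n(g)$ is comparable to $\|\LL_{g,nN}\|$. Let
\[
v_n=\frac{e_{\Phi^n\omega(g)}}{l_{T^ng}(e_{\Phi^n\omega(g)})} .
\]
Splitting $V$ along $e_{\omega(g)}$ and $\ker l_g$, we obtain
\begin{equation}\label{domL}
\|\LL_{g,nN}V-\Delta_n(g)\,l_g(V)\,v_n\|\le C\gamma^n\Delta_n(g)\|V\| .
\end{equation}

Apply Proposition~\ref{cone} to $V=1-y$. The derivative of $\LL_{g,nN}V$ is at
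most $-P_{nN}(g)$, so Cauchy's estimate gives $\Delta_n(g)\ge C^{-1}P_{nN}(g)$.

The scaling fields are bounded in $X$ for $g\in K$, and \eqref{DR} gives
\[
\Delta_n(g)\,l_g(Z_g)=l_{T^ng}(Z_{T^ng}).
\]
Since $\Delta_n(g)\to\infty$, we conclude that $l_g(Z_g)=0$. Equivalently,
$l_g\circ\pi_g=l_g$.

Let $J_g$ be the restriction of $l_g$ to the tangent space $\{V(1)=0\}$, and let
$u_n(g)=\pi_{T^ng}v_n$. The projections $\pi_g$ are uniformly bounded on $K$. So
(1) and (2) follow from \eqref{DR} and \eqref{domL}. For a two-sided orbit
$\omega$, the vector $\pi_{\omega_0}e_\omega$ spans the line required in (3).
Finally, (4) follows from the positivity of $l_g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{periodic}]
The line in (3) over the periodic orbit is an eigenline of $DT^k(g)$ with
eigenvalue $\delta$, and $\ker J_g$ is an invariant complement. By \eqref{dom},
the spectral radius on $\ker J_g$ is at most $\gamma^k\delta$. For all $j$ we
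have $\delta^j=\Delta_{jk}(g)\ge C^{-1}P_{kN}(g)^j$, so $\delta\ge P_{kN}(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unfold}]
We work in the affine space $\A_r$. The identification $V=\dot\phi/\phi'$ and its
inverse are uniformly bounded on $K$, so Theorem~\ref{domination} holds in these
coordinates. Put $g_k=T^kg$ and $M_{k,j}=DT^{k-j}(g_j)$. The numbers $\Delta_n$
form a multiplicative cocycle. Hence, for $j\le k$,
\begin{equation}\label{growth}
\|M_{k,j}\|\le C\Delta_k/\Delta_j,\qquad \Delta_j/\Delta_k\le C2^{j-k}.
\end{equation}
Since $T$ is analytic near the compact set $K$, on a ball of fixed radius we can
write
\[
T(g_k+x)=g_{k+1}+M_{k+1,k}x+Q_k(x),
\]
where $Q_k(0)=0$ and $\|Q_k(x)-Q_k(x')\|\le C(\|x\|+\|x'\|)\|x-x'\|$.

Fix $n$ and $s$. For $0\le k\le n$ put
\[
x_k=T^kf_{s/\Delta_n}-g_k,\qquad z_k=\frac{\Delta_n}{\Delta_k}\,x_k .
\]
Then $z_0=s\dot f_0+o(1)|s|$ as $n\to\infty$, uniformly for bounded $s$. As long
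as the previous $x_j$ lie in the ball,
\begin{equation}\label{duhamel}
z_k=\frac{M_{k,0}z_0}{\Delta_k}
+\frac{\Delta_n}{\Delta_k}\sum_{j<k}M_{k,j+1}Q_j(x_j).
\end{equation}
By \eqref{growth}, the $j$-th term of the sum, with its prefactor, has norm at
most $C2^{j-n}\|z_j\|^2$. If $\varepsilon$ is small and $|s|\le\varepsilon$,
induction on $k$ gives $\|z_k\|\le C|s|$ for all $k\le n$. In particular the
iterates are defined and $\|x_n\|\le C|s|$.

Applying $J_{g_n}$ to \eqref{duhamel} with $k=n$ gives
\[
J_{g_n}(x_n)=\kappa s+o(1)|s|+O(s^2).
\]
For $\kappa\ne0$ this proves the lower bound, after decreasing $\varepsilon$.

Define $\tilde z_k$ in the same way from $\tilde f_s$, and put
$\zeta_k=z_k-\tilde z_k$. Then $\|\zeta_0\|\le C|s|$ and
$J_g(\zeta_0)=o(1)|s|$. Subtract the two equations \eqref{duhamel} and use
\eqref{dom} on the linear term. This gives
\[
\|\zeta_k\|\le C\bigl(o(1)+\gamma^k\bigr)|s|+C\varepsilon H,
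\qquad H=\sum_{j<n}2^{j-n}\|\zeta_j\| .
\]
Multiply by $2^{k-n}$ and sum over $k<n$. Since $\sum_{k<n}2^{k-n}\gamma^k\to0$,
we obtain $H\le o(1)|s|+C\varepsilon H$. For small $\varepsilon$ this yields
$H=o(1)|s|$, and then $\|\zeta_n\|=o(1)|s|$. Since
$\zeta_n=T^nf_{s/\Delta_n}-T^n\tilde f_{s/\Delta_n}$, the theorem follows.
\end{proof}

\end{document}
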